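\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\ER}{\exists\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Universality of the quartic truncated moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curto and Fialkow have observed that moment matrix extensions do not solve the truncated moment problem in closed form. We determine how complicated any solution must be when the degree is four and the number of variables is unrestricted. A closed set is an affine slice of a cone of quartic moment sequences if and only if it is convex, semialgebraic, and contains no line. Deciding whether a rational quartic sequence has a representing measure is complete for the existential theory of the reals, even when the moment matrix has finite variety, and even when it is positive definite. Positivity of Riesz functionals and separability of bipartite quantum states are complete for the same class. Deciding whether there is a representing measure with rational atoms is equivalent to Hilbert's tenth problem over $\Q$.
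\end{abstract}

\section{Introduction}\label{Intro}

Let $\beta\equiv\beta^{(2d)}=\{\beta_\alpha\}_{\alpha\in\mathbb{Z}_+^n,\,|\alpha|\le 2d}$ be a real multisequence in $n$ variables. The Truncated Moment Problem asks whether $\beta$ has a \emph{representing measure}, that is, a positive Borel measure $\mu$ on $\R^n$ with
\begin{equation}\label{beta}
\beta_\alpha=\int x^\alpha\,d\mu\qquad(|\alpha|\le 2d).
\end{equation}
We write $\PP_d$ for the real polynomials of degree at most $d$. The \emph{Riesz functional} $L_\beta$ on $\PP_{2d}$ sends $x^\alpha$ to $\beta_\alpha$, and the \emph{moment matrix} $M_d\equiv M_d(\beta)$ is the matrix of the form $(p,q)\mapsto L_\beta(pq)$ on $\PP_d$. The polynomials in the kernel of this form are the \emph{column relations} of $M_d$. Their common real zeros make up the \emph{variety} $\mathcal{V}(M_d)$. We call $L_\beta$ \emph{positive} if $L_\beta(p)\ge0$ whenever $p\in\PP_{2d}$ is nonnegative on $\R^n$.

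By the theorem of Richter \cite{Ri} (cf.\ \cite{BT}), a sequence with a representing measure has one with at most $\dim\PP_{2d}$ atoms. Curto and Fialkow \cite{CF3} proved that such a measure exists exactly when $M_d$ has a positive extension $M_{d+k+1}$ with $\rank M_{d+k+1}=\rank M_{d+k}$. In a few cases there is a test that uses the data alone, notably for $n=1$ \cite{CF1}, for $d=1$ \cite{FN}, and for $n=d=2$ \cite{CF2}, \cite{FN}. For finite varieties \cite{F}, and in particular for recursively determinate bivariate matrices \cite{CF4}, the known criteria require a succession of extensions. Curto and Fialkow showed that $d-1$ of these may be needed. They concluded \cite[Remark 2.6]{CF4} that moment matrices do not yield a solution in closed form, and they noted that no concrete test for the positivity of $L_\beta$ is available either. Blekherman and Fialkow \cite{BF} later gave another general criterion, by means of the core variety. These results leave open whether the difficulty lies in the methods or in the problem.

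We show that it lies in the problem, already in degree four. Let $\Seq_n$ be the space of \emph{quartic} sequences $\beta^{(4)}$ in $n$ variables. We call $C\subseteq\R^k$ a \emph{quartic slice} if, for some $n$, there is an injective affine map $y\mapsto\beta(y)$ from $\R^k$ to $\Seq_n$ such that
\begin{equation}\label{slice}
C=\{y\in\R^k:\ \beta(y)\text{ has a representing measure}\}.
\end{equation}
Any solution of the quartic problem describes, by linear substitution, every quartic slice. To measure computational difficulty we use the class $\ER$. It consists of the decision problems that reduce, by a polynomial-time many-one reduction, to the real solvability of systems of polynomial equations and inequalities with integer coefficients. One has $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$; see \cite{Sc}.

Our main results are Theorems \ref{universal} and \ref{complete}. The first states that a nonempty closed set is a quartic slice if and only if it is convex, semialgebraic, and contains no line. The second states that the existence of a representing measure for a rational quartic sequence is $\ER$-complete. This remains so when the variety is finite, and also at the opposite extreme, when there are no column relations at all. Corollary \ref{separable} transfers these conclusions to Riesz functionals and to separable quantum states, and Corollary \ref{rational} treats measures with rational atoms. In Section \ref{Sect3} we show that universality fails in degree three, and that it fails in every degree if the number of variables is bounded. In particular, we make no claim of hardness for the bivariate problem.

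The closest earlier results are of two kinds. First, moment problems are known to be NP-hard. This follows from the work of Pitowsky \cite{Pi} on correlation polytopes; see also \cite{BP}, \cite{DG}, and, for separability, \cite{Gu}. Second, Scheiderer \cite{Sch} proved that, outside the cases in which nonnegative polynomials are sums of squares, the closed cone of moment sequences has no semidefinite representation. Fawzi \cite{Fa} proved the analogue for separable states. To our knowledge, neither the slices nor the exact complexity had been determined. The model for our statements is the universality theorem of Mn\"ev \cite{Mn} (cf.\ \cite{KM}).

If some moments may be left unspecified, it is easy to encode a system of quadratic equations $q_j=0$: one requires $\beta_0=1$ and $L_\beta(q_j^2)=0$. In (\ref{beta}), however, every moment is prescribed. We must therefore write down all moments of degree at most four of a measure on the solution set, without knowing a solution or even whether one exists. We do so by multiplying the unknowns by products of random orthogonal matrices. The equations can still be checked by quadratic relations, but the moments no longer depend on the solution. Randomization by group elements comes from cryptography \cite{Ki}. The principle that locally simulatable witnesses make a marginal problem hard was used by Broadbent and Grilo \cite{BG} for quantum marginals. The following example shows the mechanism in its simplest form.

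\begin{example}\label{disk}
Let $F\in\C$ with $|F|=1$. Let $t_1,t_2,t_3$ be independent and uniform on the unit circle, and put $Y:=t_3t_2t_1F$. Let $\mu_F$ be the law of $(t_1,t_2,t_3,Y)$ in $\C^4=\R^8$. On the torus, the quartic polynomials are spanned by the characters $t_1^{a_1}t_2^{a_2}t_3^{a_3}Y^b$ with $|a_1|+|a_2|+|a_3|+|b|\le4$. Such a character has mean zero unless $a_1=a_2=a_3=-b$, which forces $|b|\le1$. The only nonzero means are therefore $1$, $F$ and $\bar F$.

Thus the quartic moment sequence of $\mu_F$ is $\beta(F)$, where $z\mapsto\beta(z)$ is affine on $\C$. Any representing measure for $\beta(z)$ is carried by the torus and gives $\bar t_1\bar t_2\bar t_3Y$ the mean $z$. Hence $\beta(z)$ has a measure if and only if $|z|\le1$. With three random factors, the moments record the mean of $F$ and nothing else. With four, they would not depend on $F$ at all, although $F$ could still be recovered from any one atom. $\square$
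\end{example}

\section{Slices of the quartic moment cone}\label{Sect2}

The main step towards Theorems \ref{universal} and \ref{complete} is the following result, which we prove in Section \ref{PROOF}. Let $f_1,\ldots,f_r\in\R[\xi_1,\ldots,\xi_m]$, let $0\le k\le m$, and set
\begin{equation}\label{X}
X:=\{\xi\in[-1,1]^m:\ f_1(\xi)=\cdots=f_r(\xi)=0\},\qquad \pi(\xi):=(\xi_1,\ldots,\xi_k).
\end{equation}
The set $X$ may be empty. By the \emph{integer case} we mean that the $f_i$ have integer coefficients and are given as lists of terms.

\begin{theorem}\label{main}
There exist an integer $n$, an injective affine map $y\mapsto\beta(y)$ from $\R^k$ to $\Seq_n$, and polynomials $q_1,\ldots,q_s\in\PP_2$ with common zero set $W\subseteq[-1,1]^n$, such that the following hold.
\begin{enumerate}
\item[(i)] $\beta_0(y)=1$ and $L_{\beta(y)}(q_j^2)=0$ for all $y$ and $j$. Moreover, $q_1=|x|^2-c$ for a positive integer $c$.
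\item[(ii)] $\beta(y)$ has a representing measure if and only if $y\in\conv\pi(X)$.
\item[(iii)] In the integer case, the $q_j$ and the map $\beta$ are rational and can be computed in polynomial time.
\end{enumerate}
In addition, either one of the following properties can be arranged.
\begin{enumerate}
\item[(iv)] If $X$ is finite, then $W$ is finite.
\item[(v)] In the integer case with $k=0$, $\beta$ has a finitely atomic representing measure with atoms in $\Q^n$ if and only if $X\cap\Q^m\ne\emptyset$.
\end{enumerate}
\end{theorem}

For $k=0$ the theorem provides a single sequence $\beta$, which has a measure exactly when $X\ne\emptyset$. By (i), every representing measure for $\beta(y)$ is supported in $W$, so the moment matrices of these measures are singular. The next result, proved in Section \ref{PROOF2}, removes all column relations.

\begin{theorem}\label{nonsingular}
For $n\ge1$, let $n':=16n^2+3$. There is an injective linear map $\beta\mapsto\beta^\sharp$ from $\Seq_n$ to $\Seq_{n'}$, whose matrix is rational and computable in time polynomial in $n$, with the following properties.
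\begin{enumerate}
\item[(i)] If $\beta^\sharp$ has a representing measure, then so does $\beta$.
\item[(ii)] If $\beta\ne0$ has a representing measure supported in $[-1,1]^n$, then $\beta^\sharp$ has a representing measure and $M_2(\beta^\sharp)\succ0$.
\end{enumerate}
\end{theorem}

From these two theorems we obtain the description of closed slices.

\begin{theorem}\label{universal}
A nonempty closed set $C\subseteq\R^k$ is a quartic slice if and only if it is convex, semialgebraic, and contains no line. In this case the map in (\ref{slice}) can be chosen so that $M_2(\beta(y))\succ0$ for every $y\in C$.
\end{theorem}

\begin{proof}
The sequences with representing measures form a convex cone. This cone is semialgebraic, by Richter's theorem and the Tarski--Seidenberg theorem. If $\beta+t\beta'$ belongs to it for all real $t$, then $M_2(\beta)+tM_2(\beta')\succeq0$ for all $t$, so $\beta'=0$. This proves necessity.

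For sufficiency, consider first a compact convex semialgebraic set $B\subseteq[-1,1]^k$. By \cite[Theorem 2.7.2]{BCR}, a closed semialgebraic set is a finite union of basic closed sets, so $B=\bigcup_j\bigcap_i\{p_{ij}\ge0\}$. We may scale the $p_{ij}$ so that $|p_{ij}|\le1$ on $[-1,1]^k$. Then $B=\pi(X)$, where $X$ is the set of points $(y,z)$ of a cube that satisfy
$$\prod_j\sum_i\bigl(p_{ij}(y)-z_{ij}^2\bigr)^2=0 .$$
Theorem \ref{main} gives an injective affine map $\beta_B$ that exhibits $B$ as a quartic slice. Define
$$\hat\beta(t,y):=t\beta_B(0)+\bigl(\beta_B(y)-\beta_B(0)\bigr)\qquad((t,y)\in\R\times\R^k).$$
This map is linear and injective, and $\hat\beta_0(t,y)=t$. Hence $\hat\beta(t,y)$ has a representing measure if and only if $(t,y)$ lies in the cone $K_B$ generated by $\{1\}\times B$. Every such measure is supported in $[-1,1]^n$.

Now let $C$ be as in the statement, and let $K$ be the closed cone generated by $\{1\}\times C$. It is convex and semialgebraic, and $(1,y)\in K$ if and only if $y\in C$. Its intersection with $\{0\}\times\R^k$ is the recession cone of $C$, so $K$ contains no line. Therefore $K$ has a compact base, and some linear automorphism $A$ of $\R^{k+1}$ maps $K$ onto $K_B$ for a set $B$ as above. By Theorem \ref{nonsingular}, the map $\beta(y):=\hat\beta(A(1,y))^\sharp$ has the required properties.
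\end{proof}

\begin{theorem}\label{complete}
The following problem is $\ER$-complete: given $n$ and a rational sequence $\beta\in\Seq_n$, decide whether $\beta$ has a representing measure. The problem remains $\ER$-hard under either of the following restrictions on the input:
\begin{enumerate}
\item[(a)] $M_2(\beta)\succeq0$ and $\mathcal{V}(M_2(\beta))$ is finite;
\item[(b)] $M_2(\beta)\succ0$.
\end{enumerate}
\end{theorem}

For the proof we need two known facts. First, it is $\ER$-hard to decide whether integer polynomials of degree at most two have a common zero in the closed unit ball \cite{Sc}. Second, the minimum of a nonnegative integer quartic on that ball is either $0$ or at least $2^{-2^\ell}$, where $\ell$ is a fixed polynomial in the size of the input. This is a special case of \cite[Theorem 1]{JPT}.

\begin{lemma}\label{finite}
In the integer case, it is $\ER$-hard to decide whether the set $X$ in (\ref{X}) is nonempty, even if $X$ is known to be finite.
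\end{lemma}

\begin{proof}
Given integer polynomials $p_i(\xi_1,\ldots,\xi_{m-1})$ of degree at most two, put
$$P(\xi):=\sum_ip_i(2\xi_1,\ldots,2\xi_{m-1})^2+(4|\xi|^2-1)^2\qquad(\xi\in\R^m).$$
Then $P$ has a real zero if and only if the $p_i$ have a common zero in the unit ball. Also, $P(\xi)<1$ implies $|\xi|<1$. Choose $\ell$ for $P$ as above. Let $X$ consist of the points $(\xi,z,\epsilon_0,\ldots,\epsilon_{\ell+1})$, with coordinates in $[-1,1]$, such that
$$2\epsilon_0=1,\qquad\epsilon_{j+1}=\epsilon_j^2,\qquad
6\epsilon_{\ell+1}\xi_i^5+\frac{\partial P}{\partial\xi_i}=0,\qquad P(\xi)+z^2=\epsilon_{\ell+1}$$
for $0\le j\le\ell$ and $1\le i\le m$. These equations force $\epsilon_{\ell+1}=\epsilon:=2^{-2^{\ell+1}}$. They express each $\xi_i^5$ as a polynomial of lower degree, so $X$ is finite.

If $X\ne\emptyset$, then $P$ takes a value less than $2^{-2^\ell}$ on the ball, and so $P$ has a zero. Conversely, if $P$ has a zero, then the minimum of $P+\epsilon\sum\xi_i^6$ on $\R^m$ is at most $\epsilon$. A minimizer is a critical point at which $P\le\epsilon$, and it yields a point of $X$.
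\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
By Richter's theorem, (\ref{beta}) is equivalent to a polynomial system in $\binom{n+4}{4}$ atoms and nonnegative densities. The problem therefore belongs to $\ER$.

Take $X$ from Lemma \ref{finite}, and apply Theorem \ref{main} with $k=0$ and property (iv). In polynomial time we obtain a rational $\beta$ that has a measure if and only if $X\ne\emptyset$. If $M_2(\beta)\succeq0$, then each $q_j$ is a column relation, so $\mathcal{V}(M_2(\beta))\subseteq W$ is finite. If $M_2(\beta)\not\succeq0$, which can be tested in polynomial time, then $\beta$ has no measure. In this case we replace $\beta$ by the one-variable sequence $(1,0,0,0,1)$, which satisfies (a) and has no measure. This proves hardness under (a).

By Theorem \ref{nonsingular}, $\beta^\sharp$ also has a measure if and only if $X\ne\emptyset$, and in that case $M_2(\beta^\sharp)\succ0$. If $M_2(\beta^\sharp)\not\succ0$, we replace $\beta^\sharp$ by a fixed rational sequence that satisfies (b) and has no measure (see Remark \ref{noinstance}). This proves hardness under (b).
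\end{proof}

\begin{remark}
NP-hardness leaves room for a solution in which the existence of a measure is always witnessed by a short object, such as a list of atoms or a succinctly described flat extension. Theorem \ref{complete} excludes every such solution unless $\mathrm{NP}=\ER$. Indeed, certificates of any kind that have polynomial length and can be verified in polynomial time would place the problem in NP.
\end{remark}

Recall that a matrix acting on $\C^N\otimes\C^N$ is a \emph{state} if it is positive semidefinite with trace one. A state is \emph{separable} if it is a finite sum of matrices $aa^*\otimes bb^*$. The link between symmetric states and moment problems used in the next proof is known (cf.\ \cite{BBG}, \cite{CCQS}).

\begin{cor}\label{separable}
The following problems are $\ER$-complete:
\begin{enumerate}
\item[(a)] given $n$ and a rational $\beta\in\Seq_n$, decide whether $L_\beta$ is positive;
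\item[(b)] given $N$ and a state on $\C^N\otimes\C^N$ with rational entries, decide whether it is separable.
\end{enumerate}
Moreover, every compact convex semialgebraic set is affinely isomorphic to the intersection of an affine subspace with the set of separable states on some $\C^N\otimes\C^N$.
\end{cor}

\begin{proof}
Put $x_0:=1$. For $\beta\in\Seq_n$, define $\rho\equiv\rho(\beta)$ by $\rho_{(i,j),(k,l)}:=L_\beta(x_ix_jx_kx_l)$ for $0\le i,j,k,l\le n$. The cone generated by the point evaluations on quartic forms in $n+1$ variables is closed. By duality, $L_\beta$ is therefore positive if and only if
\begin{equation}\label{sumz}
\rho=\sum_sz_sz_s^T\otimes z_sz_s^T\quad\text{for finitely many }z_s\in\R^{n+1}.
\end{equation}
Carath\'eodory's theorem bounds the number of terms here and in a separable decomposition. Thus both problems lie in $\ER$.

Suppose that $\rho=\sum_sa_sa_s^*\otimes b_sb_s^*$ with all $a_s,b_s\ne0$. The three sums $\sum\rho_{(i,j),(i,j)}$, $\sum\rho_{(i,j),(j,i)}$ and $\sum\rho_{(i,i),(j,j)}$ are equal, so
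$$\sum_s|a_s|^2|b_s|^2=\sum_s|b_s^*a_s|^2=\sum_s|b_s^Ta_s|^2 .$$
By the Cauchy--Schwarz inequality, $b_s$ is parallel to both $a_s$ and $\bar a_s$. Hence $a_s$ and $b_s$ are multiples of one real vector, and (\ref{sumz}) holds.

Now let $\beta=\beta(y)$ be as in Theorem \ref{main}, and assume (\ref{sumz}). Since $L_\beta(q_1^2)=0$, each $z_s$ satisfies $z_{s,1}^2+\cdots+z_{s,n}^2=cz_{s,0}^2$. Thus $z_{s,0}\ne0$ unless $z_s=0$, and dehomogenizing gives a representing measure. Conversely, a representing measure gives (\ref{sumz}), and $\rho$ then has trace $(1+c)^2$. So three conditions are equivalent: $\beta$ has a measure; $L_\beta$ is positive; $(1+c)^{-2}\rho(\beta)$ is a separable state.

Hardness now follows from Lemma \ref{finite}. (If the last matrix is not a state, we replace it by a fixed nonseparable state.) Since $\rho$ is injective, the final assertion follows by taking $\beta=\beta_B$ from the proof of Theorem \ref{universal}.
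\end{proof}

\begin{cor}\label{rational}
Each of the following problems reduces computably to the other:
\begin{enumerate}
\item[(a)] given a rational quartic sequence that has a representing measure, decide whether it has a finitely atomic one with rational atoms;
\item[(b)] given an integer polynomial, decide whether it has a rational zero.
\end{enumerate}
\end{cor}

\begin{proof}
In (a) we may assume that the moment vectors of the atoms are linearly independent. Their number is then bounded, and the densities are rational. Writing each density as a sum of four rational squares reduces (a) to (b).

Conversely, let $f$ be a nonconstant integer polynomial in $m$ variables, with homogenization $f^h(u,\xi)$. Let
$$X:=\{(u,\xi,z)\in[-1,1]^{m+2}:\ f^h(u,\xi)=0,\ u^2+2z^2=1\}.$$
This set contains $(0,0,1/\sqrt2)$. At a rational point of $X$ we have $u\ne0$, so $f(\xi/u)=0$. The rational points of the ellipse $u^2+2z^2=1$ are dense in it, so they include points with $u\ne0$ arbitrarily small. Hence every rational zero of $f$ gives a rational point of $X$. Now apply Theorem \ref{main} with $k=0$ and property (v).
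\end{proof}

A negative solution of Hilbert's tenth problem over $\Q$ has recently been announced in \cite{OAI}. By Corollary \ref{rational}, that result implies that problem (a) is undecidable. Nothing else in this paper depends on \cite{OAI}.

\section{Two cases in which universality fails}\label{Sect3}

We first recall why the degree cannot be lowered. A sequence $\beta$ of degree three with $\beta_0>0$ has a representing measure if and only if $M_1\succeq0$ and $L_\beta(pq)=0$ for every column relation $p\in\PP_1$ and every $q\in\PP_2$. These conditions are clearly necessary. If they hold, we may pass to the affine subspace $\mathcal{V}(M_1)$ and assume that $M_1\succ0$. A nonnegative element of $\PP_3$ is a sum of squares of affine functions, so $L_\beta$ is strictly positive on each nonzero one. Hence no hyperplane separates $\beta$, even weakly, from the convex cone of sequences with measures, and $\beta$ belongs to that cone (cf.\ \cite{FN}). The cubic problem is thus solved by linear algebra.

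We next show that the number of variables in Theorem \ref{universal} cannot be bounded, whatever degree is allowed. The proof is a local argument in the spirit of \cite{Sch}.

\begin{prop}\label{boundedn}
Let $C$ be the set of pairs $(z,Z)$, with $z\in\R^{n+1}$ and $Z$ a symmetric matrix, such that $Z\succeq zz^T$. There is no affine family $\beta(y)$ of truncated sequences in $n$ variables, of any degree, such that $\beta(y)$ has a representing measure exactly when $y\in C$.
\end{prop}

\begin{proof}
Suppose that there is such a family, and let $y^*$ be an interior point of $C$. Let $\mathcal{F}$ be the face of the cone of sequences with measures that contains $\beta(y^*)$ in its relative interior. Then $C=\beta^{-1}(\mathcal{F})$.

By Richter's theorem and semialgebraic choice, on some nonempty open subset of $\R^{n+1}$ the sequence $\beta(z,zz^T)$ has a representing measure $\sum_iw_i(z)\delta_{p_i(z)}$. Here the $w_i$ are smooth and positive, and the $p_i$ are smooth maps into $\R^n$ of constant rank. Fix $z_0$ in this open set. The fiber of $p_i$ through $z_0$ has positive dimension; let $v_i\ne0$ be tangent to it at $z_0$. Choose $a\in\R^{n+1}\setminus\{0\}$ with $a^Tv_i\ne0$ for all $i$.

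The affine function $f(z,Z):=a^TZa-2(a^Tz)(a^Tz_0)+(a^Tz_0)^2$ has minimum $0$ on $C$. Since $\beta(y^*)$ lies in the relative interior of $\mathcal{F}$, conic duality gives a linear functional $g$ that is nonnegative on $\mathcal{F}$ and satisfies $f=g\circ\beta$. Regarding $g$ as a polynomial, we obtain
$$\bigl(a^T(z-z_0)\bigr)^2=\sum_iw_i(z)\,g(p_i(z)).$$
The moment sequence of $\delta_{p_i(z)}$ lies in the face $\mathcal{F}$, so every summand is nonnegative. The $i$-th summand therefore vanishes at $z_0$, and hence along the fiber of $p_i$. Its Hessian $H_i$ at $z_0$ satisfies $H_i\succeq0$ and $v_i^TH_iv_i=0$. Since $\sum H_i=2aa^T$, each $H_i$ is a multiple of $aa^T$. As $a^Tv_i\ne0$, each $H_i$ is zero, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{PROOF}

The proof has three steps. In Step (i) we replace the equations of $X$ by linear relations between orthonormal frames. In Step (ii) we randomize the frames and define $W$. In Step (iii) we compute the moments. Throughout, $G$ denotes the orthogonal group $O(36)$, and $\mathbf{e}_1,\mathbf{e}_2,\ldots$ are standard basis vectors.

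\medskip
\noindent{\bf STEP (i)}: We begin with a normal form for the equations.

\begin{lemma}\label{normal}
There is a finite system of equations in unknowns $\xi_0,\ldots,\xi_p$ $(p\ge m)$, each of the form
\begin{equation}\label{bilinear}
\sum_{i=1}^4\lambda_i\,\xi_{a_i}\xi_{b_i}=0\qquad(\lambda\in\R^4,\ |\lambda|=1),
\end{equation}
whose solutions in $\{1\}\times[-1,1]^p$ are the points $(1,\xi,\Phi(\xi))$, $\xi\in X$, for a polynomial map $\Phi$. In the integer case, $\Phi$ and the vectors $\lambda$ are rational, and the system can be computed in polynomial time.
\end{lemma}

\begin{proof}
We introduce new unknowns $\xi_c$ one at a time, by the operations below. Each operation preserves $[-1,1]$. When $\xi_0=1$, each is equivalent to the equation on its right.
$$\begin{array}{ll}
\xi_c=\xi_a\xi_b &\qquad \tfrac12(\xi_a\xi_b+\xi_a\xi_b-\xi_0\xi_c-\xi_0\xi_c)=0,\\[3pt]
\xi_c=\tfrac12(\xi_a+\xi_b) &\qquad \tfrac12(\xi_0\xi_a+\xi_0\xi_b-\xi_0\xi_c-\xi_0\xi_c)=0,\\[3pt]
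\xi_c=-\xi_a &\qquad \tfrac12(\xi_0\xi_a+\xi_0\xi_a+\xi_0\xi_c+\xi_0\xi_c)=0,\\[3pt]
\xi_c=\theta\in[-1,1] &\qquad (1+\theta^2)^{-1/2}(\xi_0\xi_c-\theta\,\xi_0\xi_0)=0.
\end{array}$$
Divide $f_i$ by a power of $2$ so that its coefficients lie in $[-1,1]$. Form its terms by multiplication, add zero terms until their number is a power of $2$, and average repeatedly. This produces an unknown equal to a positive multiple of $f_i$. We set it equal to zero by the last equation with $\theta=0$. In the integer case the coefficients are dyadic rationals, which can be built from $0$ and $\xi_0=1$ by averaging and negation. Then only $\theta=0$ is needed, and the number of operations is polynomial.
\end{proof}

A \emph{frame system} is a finite directed graph with the following data. Each vertex $u$ has a \emph{rank} $r_u\in\{1,2,4\}$. Each edge $\varepsilon$, from $u$ to $v$, carries unit vectors $a_\varepsilon\in\R^{r_u}$ and $b_\varepsilon\in\R^{r_v}$ and a matrix $U_\varepsilon\in G$. An \emph{assignment} $F$ attaches to each vertex $u$ a $36\times r_u$ matrix $F_u$ with orthonormal columns. It is a \emph{solution} if
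\begin{equation}\label{edge}
F_ua_\varepsilon=U_\varepsilon F_vb_\varepsilon
\end{equation}
for every edge. The system is \emph{sparse} if each connected subgraph with at most three edges is a tree containing at most one vertex of rank greater than one. In particular, a sparse system has no loops.

We fix $\kappa\in\{1,4\}$. The choice $\kappa=1$ will give property (iv), and $\kappa=4$ will give property (v).

\begin{lemma}\label{frames}
There is a sparse frame system, having $0,\ldots,p$ among its vertices of rank one, with the following property. Restriction to these vertices is a bijection from the solutions onto the tuples of unit vectors
\begin{equation}\label{Fa}
F_a=(\xi_a,s_a,0)\in\R\times\R^\kappa\times\R^{35-\kappa}\qquad(0\le a\le p)
\end{equation}
such that $s_0=0$ and $(\xi_0,\ldots,\xi_p)$ satisfies the equations of Lemma \ref{normal}. In the integer case, the system is rational and computable in polynomial time, and a solution is rational whenever $F_0,\ldots,F_p$ are.
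\end{lemma}

\begin{proof}
At each vertex $a\ge1$ we put a loop $F_a=UF_a$ with $U=\operatorname{diag}(I_{1+\kappa},-I)$. At the vertex $0$ we put a loop with $U=\operatorname{diag}(1,-I)$. These loops force the form (\ref{Fa}) with $s_0=0$.

Write $\R^{36}=\R^4\oplus E_1\oplus\cdots\oplus E_8$, where each $E_j$ is a coordinate subspace of dimension four. For $1\le i\le4$, choose permutation matrices $U_i$ and $U_i'$ that send $\mathbf{e}_1$ to $\mathbf{e}_i$, and that send $\mathbf{e}_2,\ldots,\mathbf{e}_5$ into $E_i$ and $E_{4+i}$, respectively. For each equation (\ref{bilinear}) we add vertices $u,u'$ of rank four and a vertex $u''$ of rank two, with edges
$$F_u\mathbf{e}_i=U_iF_{a_i},\qquad F_{u'}\mathbf{e}_i=U_i'F_{b_i}\qquad(1\le i\le4),$$
$$F_{u''}\mathbf{e}_1=F_u\lambda,\qquad F_{u''}\mathbf{e}_2=F_{u'}(\tfrac12,\tfrac12,\tfrac12,\tfrac12)^T .$$
These relations determine the three new matrices. The columns of $F_u$ have disjoint supports, so they are automatically orthonormal, and the same holds for $F_{u'}$. The columns of $F_{u''}$ are then unit vectors with inner product $\frac12\sum\lambda_i\xi_{a_i}\xi_{b_i}$. They are orthogonal exactly when (\ref{bilinear}) holds.

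Finally, we replace every edge (\ref{edge}), including the loops, by a path of four edges through three new vertices of rank one:
$$F_ua_\varepsilon=F_{w_1},\qquad F_{w_1}=F_{w_2},\qquad F_{w_2}=F_{w_3},\qquad F_{w_3}=U_\varepsilon F_vb_\varepsilon .$$
Each solution extends uniquely. Every cycle now has length at least four, and distinct old vertices are at distance at least four. Thus the system is sparse.
\end{proof}

\noindent{\bf STEP (ii)}: To keep $W$ finite and rational, we use a cubature rule in place of Haar measure.

\begin{lemma}\label{design}
There exist a finite set $T\subset G$ of rational matrices and positive rational numbers $w_\tau$ $(\tau\in T)$ such that $\sum_\tau w_\tau P(\tau)=\int_GP(t)\,dt$ for every polynomial $P$ of degree at most four in the matrix entries. Here $dt$ is the Haar probability measure.
\end{lemma}

\begin{proof}
Rational matrices are dense in $G$, since every element of $G$ is a product of reflections and reflections in rational vectors are rational. The matrix $\int t^{\otimes j}dt$ is the orthogonal projection onto the $G$-invariant tensors. By density, this subspace is defined over $\Q$. Hence the vector of Haar moments of degree at most four is rational.

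This vector lies in the relative interior of the convex hull of the moment vectors of the points of $G$, because Haar measure has full support. By density, it is a convex combination of the moment vectors of finitely many rational points. The weights may be taken rational, since a nonempty polytope defined over $\Q$ has a rational point.
\end{proof}

The set $T$ and its weights are fixed once and for all; they do not depend on $X$.

Take the frame system of Lemma \ref{frames}, and call $0,\ldots,k$ its \emph{output vertices}. Let $u$ be a vertex and let $0\le h\le4$. We say that the pair $(u,h)$ is \emph{fixed} if $h=0$, or if $h=1$ and $u$ is an output vertex. All other pairs are \emph{free}. The variables $x_1,\ldots,x_n$ of the moment problem come in blocks of three kinds:
\begin{itemize}
\item for each free pair $(u,h)$, scalars $e_{u,h,\tau}$ $(\tau\in T)$;
\item for each edge $\varepsilon$ and $1\le h\le4$, the entries of a $36\times36$ matrix $g_{\varepsilon,h}$;
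\item for each vertex $u$, the entries of a $36\times r_u$ matrix $Y_u$.
\end{itemize}
For a free pair we put $t_{u,h}:=\sum_\tau e_{u,h,\tau}\,\tau$, and for an output vertex we put $t_{u,1}:=I$. We also set
$$g_{\varepsilon,0}:=U_\varepsilon,\qquad\gamma_{u,0}:=I,\qquad\gamma_{u,h}:=t_{u,h}\cdots t_{u,1}.$$
Let $q_2,\ldots,q_s$ be the polynomials that express the following equations entry by entry, where $\varepsilon$ runs from $u$ to $v$:
\begin{gather}
e_{u,h,\tau}^2=e_{u,h,\tau},\qquad\sum_\tau e_{u,h,\tau}=1,\qquad g_{\varepsilon,h}\,t_{v,h}=t_{u,h}\,g_{\varepsilon,h-1},\qquad Y_u^TY_u=I,\label{W1}\\
Y_ua_\varepsilon=g_{\varepsilon,4}\,Y_vb_\varepsilon.\label{W2}
\end{gather}
Each has degree at most two.

Let $F$ be any assignment, and let $t=(t_{u,h})$ be a choice of elements of $T$ for the free pairs. We define a point $x(t,F)\in[-1,1]^n$ by letting $e_{u,h,\tau}$ be the indicator of $t_{u,h}=\tau$, and by
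\begin{equation}\label{param}
g_{\varepsilon,h}=\gamma_{u,h}U_\varepsilon\gamma_{v,h}^T,\qquad Y_u=\gamma_{u,4}F_u .
\end{equation}
This point satisfies (\ref{W1}). It satisfies (\ref{W2}) for a given edge exactly when $F$ satisfies (\ref{edge}) for that edge. Its blocks have squared norms $1$, $36$ and $r_u$, so $|x(t,F)|^2$ is a positive integer $c$ that does not depend on $t$ or $F$. We put $q_1:=|x|^2-c$.

Conversely, suppose that a point satisfies (\ref{W1}). The first two equations give $t_{u,h}\in T$ for every free pair. The third gives the formula for $g_{\varepsilon,h}$ in (\ref{param}), by induction on $h$. The fourth shows that $F_u:=\gamma_{u,4}^TY_u$ is an assignment. We conclude that
\begin{equation}\label{W}
W=\{x(t,F):\ t\text{ arbitrary},\ F\text{ a solution}\}.
\end{equation}

\medskip
\noindent{\bf STEP (iii)}: For an assignment $F$, let $\mu_F$ be the law of $x(t,F)$ when the free $t_{u,h}$ are independent, each with law $\sum w_\tau\delta_\tau$. We call a monomial \emph{special} if it has the form
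$$e_{u,2,\tau}\;e_{u,3,\tau'}\;e_{u,4,\tau''}\;(Y_u)_i,\qquad u\text{ an output vertex}.$$
Its integral with respect to $\mu_F$ is
\begin{equation}\label{special}
w_\tau w_{\tau'}w_{\tau''}\,(\tau''\tau'\tau F_u)_i,
\end{equation}
which is linear in $F_u$. We will show that the remaining moments can be found without knowing a solution.

To a monomial $x^\alpha$ of degree at most four we associate a graph whose nodes are pairs $(u,h)$. For each block that occurs in $x^\alpha$ we draw one object:
\begin{itemize}
\item for the block $(e_{u,h,\tau})_\tau$, a vertical link joining $(u,h-1)$ to $(u,h)$;
\item for $g_{\varepsilon,h}$, where $\varepsilon$ runs from $u$ to $v$, a horizontal link joining $(u,h)$ to $(v,h)$;
\item for $Y_u$, a mark on the node $(u,4)$.
\end{itemize}
There are at most four objects. A connected component that contains a mark will be called \emph{marked}; it has at most three links. Its \emph{shadow} is the subgraph of the frame system formed by the vertices under its nodes and the edges under its horizontal links. By sparseness, the shadow is a tree. We root it at a vertex of largest rank, so that all of its other vertices have rank one.

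We say that an assignment $F$ is \emph{admissible} for $x^\alpha$ if, for each marked component, the frames $F_u$ at its marks extend to a solution of the frame system restricted to its shadow. Every solution is admissible for every monomial. Admissible assignments exist even when there is no solution. Indeed, on each shadow we may give the root the frame formed by the first columns of $I$, and then determine the other frames, which are unit vectors, from (\ref{edge}). No conflict arises, because each mark lies in only one component.

\begin{lemma}\label{hidden}
If $|\alpha|\le4$ and $x^\alpha$ is not special, then $\int x^\alpha\,d\mu_F$ has the same value for all assignments $F$ that are admissible for $x^\alpha$.
\end{lemma}

\begin{proof}
We first note that a marked component contains no fixed pair. A path from a mark to a fixed pair uses at least three vertical links. As there are at most four objects, it would consist of exactly three, leading from $(u,4)$ to $(u,1)$ for an output vertex $u$. Then $x^\alpha$ would be special.

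Write $x^\alpha=x^{\alpha'}x^{\alpha''}$, where $x^{\alpha'}$ collects the variables $e_{u,h,\tau}$, and let $S$ be the set of pairs that occur in $x^{\alpha'}$. If two different variables of one block occur in $x^{\alpha'}$, the integral is zero for every $F$. Otherwise $x^{\alpha'}$ is the indicator of an event $t_S=\tau_S$, whose probability does not depend on $F$.

By (\ref{param}), $x^{\alpha''}$ is a polynomial $P_F(t)$ in the free matrices $t_{u,h}$. There are no loops, so $P_F$ has degree at most four in each of these matrices. Let $\varphi_F(t_S)$ be the integral of $P_F$, with respect to Haar measure, over the matrices outside $S$. This is a continuous function on $G^S$. Applying Lemma \ref{design} to one matrix at a time, we find
$$\int x^\alpha\,d\mu_F=\operatorname{Prob}(t_S=\tau_S)\,\varphi_F(\tau_S).$$
It therefore suffices to prove that $\varphi_F=\varphi_{F'}$ for admissible $F$ and $F'$.

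Let all of the free $t_{u,h}$ be independent and Haar distributed. Then the matrices $\gamma_{u,h}$ at the free pairs are also independent and Haar distributed, and $t_{u,h}=\gamma_{u,h}\gamma_{u,h-1}^T$. Consider a marked component. Let $\tilde F$ and $\tilde F'$ be solutions on its shadow that agree at the marks with $F$ and $F'$, respectively. We claim that there are matrices $K_u\in G$ such that, for all vertices and edges of the shadow,
\begin{equation}\label{K}
K_u\tilde F_u=\tilde F_u',\qquad K_uU_\varepsilon=U_\varepsilon K_v .
\end{equation}
At the root we can satisfy the first equation, since $G$ acts transitively on orthonormal frames of a given rank. The second equation then defines $K$ on the rest of the tree. Suppose that $\varepsilon$ runs from $u$ to $v$, that $u$ is nearer to the root, and that $K_u\tilde F_u=\tilde F'_u$. Then
$$K_v\tilde F_vb_\varepsilon=U_\varepsilon^TK_u\tilde F_ua_\varepsilon=U_\varepsilon^T\tilde F_u'a_\varepsilon=\tilde F_v'b_\varepsilon .$$
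Since $r_v=1$, we have $b_\varepsilon=\pm1$, so $K_v\tilde F_v=\tilde F_v'$. The case in which $v$ is nearer to the root is symmetric. This proves (\ref{K}).

Now replace $\gamma_{u,h}$ by $\gamma_{u,h}K_u$ at every node of every marked component, using the matrices $K_u$ that belong to that component. These nodes are free and the components are disjoint, so the substitution preserves the product Haar measure. By (\ref{param}) and (\ref{K}), it fixes each $t_{u,h}$ and each $g_{\varepsilon,h}$ that corresponds to a link. At each mark it changes $\gamma_{u,4}F_u$ into $\gamma_{u,4}F_u'$. Hence $(t_S,P_F)$ and $(t_S,P_{F'})$ have the same joint law. The conditional expectations $\varphi_F$ and $\varphi_{F'}$ therefore agree almost everywhere on $G^S$, and by continuity they agree everywhere.
\end{proof}

We can now define $\beta(y)$. Put $y_0:=1$. For a special monomial at the output vertex $u$, let $\beta_\alpha(y)$ be the number (\ref{special}) with $F_u$ replaced by $y_u\mathbf{e}_1$. For every other monomial, let $\beta_\alpha(y)$ be the common value in Lemma \ref{hidden}. The map $y\mapsto\beta(y)$ is affine, and $\beta_0(y)=1$.

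For an output vertex $u$, the entries of $\gamma_{u,4}^TY_u=(t_{u,4}t_{u,3}t_{u,2})^TY_u$ are linear combinations of special monomials. Since $\sum w_\tau=1$, we obtain
\begin{equation}\label{output}
L_{\beta(y)}\bigl(\gamma_{u,4}^TY_u\bigr)=y_u\mathbf{e}_1\qquad(0\le u\le k).
\end{equation}
In particular, $\beta$ is injective. It remains to verify (i)--(v).

\smallskip
\emph{Property (i).} No $q_j^2$ contains a special monomial. It is therefore enough to find, for each $j$, one assignment $F$ that is admissible for all monomials of $q_j^2$ and such that $q_j$ vanishes on $\supp\mu_F$. If $q_j$ comes from (\ref{W2}), every shadow lies in the single edge $\varepsilon$, and we take any $F$ that satisfies (\ref{edge}) for that edge. If $q_j$ comes from (\ref{W1}), every shadow is a single vertex, and any $F$ will do. A monomial of $q_1^2$ involves at most two blocks, so each marked component has one mark and at most one link. A frame at one end of an edge always extends to a solution on that edge, so again any $F$ will do.

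\smallskip
\emph{Property (ii).} Let $\mu$ represent $\beta(y)$. By (i), $\mu$ is a probability measure on $W$. By (\ref{W}), each point of $W$ determines a solution $F_u=\gamma_{u,4}^TY_u$, and hence numbers $\xi_0=\pm1,\xi_1,\ldots,\xi_p$ as in (\ref{Fa}). By (\ref{output}), $\int\xi_u\,d\mu=y_u$ for $0\le u\le k$. The case $u=0$ shows that $\xi_0=1$ almost everywhere. By Lemma \ref{normal}, $(\xi_1,\ldots,\xi_m)\in X$ almost everywhere. Since $X$ is compact, $y\in\conv\pi(X)$.

Conversely, let $\xi\in X$, and extend it to $(1,\xi,\Phi(\xi))$. Choose $s_a\in\R^\kappa$ with $|s_a|^2=1-\xi_a^2$, and let $F^\pm$ be the solutions with $F_a^\pm=(\xi_a,\pm s_a,0)$. By Lemma \ref{hidden} and (\ref{special}), the measure
\begin{equation}\label{measure}
\tfrac12\bigl(\mu_{F^+}+\mu_{F^-}\bigr)
\end{equation}
represents $\beta(\pi(\xi))$. Convex combinations of these measures represent $\beta(y)$ for all $y\in\conv\pi(X)$.

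\smallskip
\emph{Property (iii).} In the integer case the frame system is rational and has polynomial size, so $n$ and the number of moments are polynomially bounded. For each monomial that is not special, the admissible assignment constructed before Lemma \ref{hidden} is rational at the marks. The monomial depends on at most $32$ of the matrices $t_{u,h}$. Its integral is thus a sum of at most $|T|^{32}$ explicit rational terms, and $|T|$ is an absolute constant. The special moments are given by (\ref{special}).

\smallskip
\emph{Properties (iv) and (v).} The equations (\ref{bilinear}) are homogeneous. For every solution $F$, the point $\xi_0\cdot(\xi_0,\ldots,\xi_p)$ therefore has the form $(1,\xi,\Phi(\xi))$ with $\xi\in X$. If $\kappa=1$, each $s_a$ is determined by $\xi_a$ up to sign. So if $X$ is finite, there are finitely many solutions, and $W$ is finite by (\ref{W}).

Now let $\kappa=4$, in the integer case. A rational atom lies in $W$, so it gives a rational solution and hence a rational point of $X$. Conversely, if $\xi\in X$ is rational, Lagrange's four-square theorem allows us to choose $s_a\in\Q^4$. The measure (\ref{measure}) then has finitely many atoms, all rational. This completes the proof of Theorem \ref{main}. \qed

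\section{Proof of Theorem \ref{nonsingular}}\label{PROOF2}

A nonnegative quartic on which the Riesz functional vanishes confines every representing measure to its zero set. If that set lies on no quadric, no column relation results. We use two such quartics. The first is the form studied by Lax and Lax \cite{LL},
$$E(\eta):=\sum_{i=1}^5\prod_{j\ne i}(\eta_i-\eta_j).$$
We restrict it to the affine space $A:=\{\eta_5=0,\ \eta_1+\cdots+\eta_4=1\}$, with coordinates $\eta_1,\eta_2,\eta_3$.

\begin{lemma}\label{lax}
$E$ is nonnegative, and its zero set $Z_0$ in $A$ consists of ten rational points with coordinates in $[0,1]$. Every function on $Z_0$ is the restriction of a unique polynomial of degree at most two on $A$.
\end{lemma}

\begin{proof}
By symmetry, assume that $\eta_1\ge\cdots\ge\eta_5$. The first two terms of $E$ have sum
$$(\eta_1-\eta_2)\Bigl(\prod_{j\ge3}(\eta_1-\eta_j)-\prod_{j\ge3}(\eta_2-\eta_j)\Bigr),$$
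which is nonnegative and vanishes only if $\eta_1=\eta_2$. Likewise, the sum of the last two terms is nonnegative and vanishes only if $\eta_4=\eta_5$. The middle term is nonnegative, and vanishes only if $\eta_3=\eta_2$ or $\eta_3=\eta_4$. So the nonconstant zeros are the vectors that take two values, with multiplicities two and three. In $A$ these are the six points with two coordinates equal to $\frac12$ and the four points with three coordinates equal to $\frac13$, the other coordinates being zero.

A polynomial of degree at most two on $A$ can be written as $\sum_{i\le4}a_i\eta_i^2+\sum_{i<j\le4}b_{ij}\eta_i\eta_j$. If it vanishes at the first six points, then $b_{ij}=-a_i-a_j$. If it also vanishes at the other four, then any three of the $a_i$ have sum zero, so the polynomial is zero. Since the space of these polynomials has dimension ten, the lemma follows.
\end{proof}

\begin{remark}\label{noinstance}
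Let $L$ be the sum of the evaluations at the points of $Z_0$, minus a small positive rational multiple of the evaluation at a rational point of $A\setminus Z_0$. Then $M_2\succ0$ by Lemma \ref{lax}, while $L(E)<0$. This gives the fixed sequence without a measure that was used in the proof of Theorem \ref{complete}.
\end{remark}

The second quartic comes from the Cauchy--Schwarz inequality over the quaternions $\HH$. It also underlies the entanglement criterion of Breuer and Hall \cite{Br}, \cite{Ha}. For $(u,v)\in\HH^2\times\HH^2=\R^{16}$, let
$$H(u,v):=|u|^2|v|^2-|\bar u_1v_1+\bar u_2v_2|^2 .$$

\begin{lemma}\label{quaternion}
$H$ is nonnegative, and its zero set $Z$ consists of the pairs $(0,v)$ and the pairs $(u,u\lambda)$ with $\lambda\in\HH$. No nonzero real polynomial of degree at most two vanishes on $Z$.
\end{lemma}

\begin{proof}
For $u\ne0$ and $\lambda:=(\bar u_1v_1+\bar u_2v_2)/|u|^2$, we have $H(u,v)=|u|^2|v-u\lambda|^2$. This proves the first assertion.

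The set $Z$ contains $\HH^2\times\{0\}$ and $\{0\}\times\HH^2$. A polynomial of degree at most two that vanishes on $Z$ is therefore a real bilinear form $B(u,v)$, and $B(u,u\lambda)=0$ for all $u$ and $\lambda$. Taking $\lambda=1$, we see that $B$ is skew. For $\lambda\in\{\mathbf{i},\mathbf{j},\mathbf{k}\}$, polarization gives $B(u,v\lambda)+B(v,u\lambda)=0$. Replacing $v$ by $v\lambda$, we get $B(u\lambda,v\lambda)=-B(u,v)$. Applying this with $\mathbf{i}$ and then with $\mathbf{j}$ gives $B(u\mathbf{k},v\mathbf{k})=B(u,v)$. Comparison with the case $\lambda=\mathbf{k}$ shows that $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsingular}]
Fix $\eta^0\in Z_0$, and put $Z_0':=Z_0\setminus\{\eta^0\}$. Let $\chi$ be the polynomial of degree at most two on $A$ that equals $1$ at $\eta^0$ and $0$ on $Z_0'$. The set $Z_0'$ lies in no plane, since otherwise $Z_0$ would lie in a union of two planes. Rational points are dense in $Z$. We may therefore fix a finite set $Z'\subset Z\cap\Q^{16}$ such that every polynomial of degree at most four that vanishes on $Z'$ vanishes on $Z$.

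We identify $\R^{n'}$ with $A\times(\R^{16})^{n^2}$ and write its points as $(\eta,z)$, where $z=(z_{ij})_{1\le i,j\le n}$. Define $\psi:\R^n\to Z^{n^2}$ by
$$\psi(x)_{ij}:=\bigl((1,x_i),(x_j,x_ix_j)\bigr).$$
Every $f\in\PP_4$ has the form $p\circ\psi$ with $\deg p\le2$. Let $\Lambda$ be the affine space of those $z$ for which $z_{ij}=((1,x_i),(x_j,c_{ij}))$ with some $x\in\R^n$ and some real $c_{ij}$. By Lemma \ref{quaternion},
\begin{equation}\label{image}
\Lambda\cap Z^{n^2}=\psi(\R^n).
\end{equation}
Let $\sigma(z)$ be the squared distance from $z$ to $\Lambda$. It is a polynomial of degree two.

Let $\nu$ be the uniform probability measure on $Z_0'\times(Z')^{n^2}$. It is a product measure, and a monomial of degree at most eight involves at most eight of its factors. Hence there is an integer $c_0\ge2$, independent of $n$, such that every such monomial is bounded by $c_0$ on $\supp\nu$ and has its integral in $c_0^{-1}\mathbb{Z}$. Put
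$$N:=\binom{n'+4}{4},\qquad D:=Nc_0^2,\qquad\theta:=2D^{N+1}.$$
Given $\beta\in\Seq_n$, extend $L_\beta$ to a functional $\tilde L$ on $\PP_8$ by assigning the value zero to all monomials of degree greater than four. Define $\beta^\sharp$ by
\begin{equation}\label{sharp}
L_{\beta^\sharp}(p):=\tilde L\bigl(p(\eta^0,\psi(x))\bigr)+\theta\beta_0\int p\,d\nu\qquad(\deg p\le4).
\end{equation}
This map is linear, and its matrix is rational and computable in time polynomial in $n$. For every polynomial $p(z)$ of degree at most two,
\begin{equation}\label{recover}
L_{\beta^\sharp}\bigl(\chi(\eta)p(z)\bigr)=L_\beta(p\circ\psi).
\end{equation}
In particular, the map is injective.

\smallskip
\emph{Property (i).} Let $\mu^\sharp$ represent $\beta^\sharp$. By (\ref{sharp}), $L_{\beta^\sharp}$ vanishes on the nonnegative quartic $E(\eta)+\sum H(z_{ij})$. Thus $\mu^\sharp$ is carried by $Z_0\times Z^{n^2}$, and on this set $\chi$ is the indicator of $\eta=\eta^0$. By (\ref{recover}), $\int\chi\sigma\,d\mu^\sharp=0$. In view of (\ref{image}), the measure $\chi\mu^\sharp$ is carried by $\{\eta^0\}\times\psi(\R^n)$. It therefore equals $\delta_{\eta^0}\times\psi_*\mu$ for a measure $\mu$ on $\R^n$, and (\ref{recover}) shows that $\mu$ represents $\beta$.

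\smallskip
\emph{Property (ii).} Let $\mu$ represent $\beta\ne0$ and be supported in $[-1,1]^n$. Then $\beta_0>0$. For $\deg p\le4$, put
$$R(p):=\tilde L\bigl(p(\eta^0,\psi(x))\bigr)-\int p(\eta^0,\psi(x))\,d\mu(x).$$
We have $|R(p)|\le2\beta_0$ for every monomial $p$.

We claim that $R(p)=0$ whenever $p$ vanishes on $\supp\nu$. Let $\eta\in Z_0'$. Using the defining property of $Z'$ in one factor at a time, we see that $p(\eta,\cdot)$ vanishes on $Z^{n^2}$. Hence $p(\eta,\psi(x))$ is the zero polynomial in $x$. Now let $\eta$ vary in $A$. The terms of $p(\eta,\psi(x))$ of degree at least five in $x$ come from terms of $p$ of degree at least three in $z$, so their coefficients are affine functions of $\eta$. These functions vanish on $Z_0'$, and hence identically. Thus $p(\eta^0,\psi(x))$ has degree at most four, and $R(p)=0$, as claimed.

Let $Q$ be the $N\times N$ Gram matrix, with respect to $\nu$, of the monomials of degree at most four. By the claim, the vector of values of $R$ on these monomials lies in the range of $Q$. The matrix $c_0Q$ is integral and positive semidefinite, and its eigenvalues are at most $D$. The product of its nonzero eigenvalues is a positive integer, so every nonzero eigenvalue of $Q$ is at least $D^{-N}$. Consequently there is a polynomial $\phi$ of degree at most four, whose coefficient vector has norm at most $2\beta_0\sqrt N\,D^N$, such that $R(p)=\int p\phi\,d\nu$ whenever $\deg p\le4$. On $\supp\nu$ we have
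$$|\phi|\le2c_0N\beta_0D^N\le\beta_0D^{N+1}<\theta\beta_0 .$$
By (\ref{sharp}), the positive measure
$$\mu^\sharp:=\delta_{\eta^0}\times\psi_*\mu+(\theta\beta_0+\phi)\,\nu$$
represents $\beta^\sharp$. Its support contains $\supp\nu$ and a point with $\eta=\eta^0$.

Finally, let $p$ be a column relation of $M_2(\beta^\sharp)$, so that $p$ vanishes on $\supp\mu^\sharp$. For $\eta\in Z_0'$, the polynomial $p(\eta,\cdot)$ vanishes on $Z^{n^2}$. By Lemma \ref{quaternion}, applied to one factor at a time, it is zero. The coefficients in $p$ of the nonconstant monomials in $z$ are affine in $\eta$ and vanish on $Z_0'$, so they are zero. Thus $p$ depends only on $\eta$. It vanishes at all ten points of $Z_0$, so $p=0$ by Lemma \ref{lax}. Hence $M_2(\beta^\sharp)\succ0$.
\end{proof}

\end{document}
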